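\documentclass{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hm}{Hash-to-Min}
\newcommand{\Hcm}{Hash-Greater-to-Min}
\newcommand{\nbrs}{\mathit{nbrs}}
\newcommand{\E}{\mathbb{E}}

\title{Logarithmic Rounds for Connected Components in Map-Reduce by Following One Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does one random ordering of the nodes suffice to find connected components in logarithmically many map-reduce rounds? Rastogi, Machanavajjhala, Chitnis and Das Sarma state that their \Hcm{} algorithm takes $3\log n$ rounds in expectation, with $2(|V|+|E|)$ communication per round. We give a short proof that follows a single edge. As long as its ends carry different labels, the smaller label drops in every phase, and its rank halves in expectation. The ordering is never redrawn, and no clusters are counted.

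We prove the theorem in the form that the original argument addresses. The logarithm is to base $4/3$, the bound in $n$ applies to each $n$-node component, and the algorithm includes a message that the original proof uses but the printed description omits. We also give a short proof of the same paper's other logarithmic bound: \Hm{} finishes on an $n$-node path within $4\log_2 n$ rounds, for every ordering.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How quickly can map-reduce find the connected components of a graph $G=(V,E)$ if each round may move only a linear amount of data? Passing minimum labels along edges is cheap, but it takes as many rounds as the diameter. Rastogi et al.~\cite{rmcs} proposed \Hcm{}, which works in phases of three rounds and relabels whole clusters at once. Their main theorem \cite[Theorem~III.9]{rmcs} bounds its expected number of rounds by $3\log n$, over a random ordering of the nodes, and its communication by $2(|V|+|E|)$ per round.

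Their proof contracts the clusters and argues that each phase leaves at most $3/4$ of them in expectation. It treats the order of the surviving labels as uniformly random in every phase. This is justified only in the first phase, since afterwards the same ordering has also shaped the contracted graph. Later analyses of contraction algorithms avoid the difficulty by drawing a new ordering for each phase~\cite{lacki,bogeholz}.

We keep the single ordering and look at one edge instead of counting clusters. If its two labels still differ after a phase, the smaller one has strictly decreased. The run so far has not depended on how the nodes below the old label are ordered among themselves, so the decrease halves the rank in expectation. A union bound over a spanning tree finishes the proof.

Three points about the statement in~\cite{rmcs} need to be fixed first.
\begin{itemize}
\item \emph{The algorithm.} The proof in~\cite{rmcs} has each node report to its old label in the second round of a phase. The printed hashing rules omit this message, and without it they fail on a six-node path (Example~\ref{ex:six}). We include it.
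\item \emph{The base.} No base is given for the logarithm. The factor $3/4$ in that proof corresponds to base $4/3$, which is what we prove. We do not claim base $2$.
\item \emph{The parameter $n$.} In~\cite{rmcs}, $n$ is the size of the largest component, but the proof counts the clusters of all components together. We prove the bound in $n$ for each component and the bound in $|V|$ for the whole graph. These agree when $G$ is connected.
\end{itemize}
Section~\ref{sec:limits} shows that the last two qualifications are necessary for the merging rule analyzed in~\cite{rmcs}.

\smallskip
\noindent\textbf{Contributions and Outline:}
\begin{itemize}
\item We prove the \Hcm{} theorem from two short lemmas, using no outside result. The proof gives $6\log_2 n+2$ expected rounds, where $3\log_{4/3}n\approx7.2\log_2 n$. (Section~\ref{sec:hgm})
\item We reprove the $4\log_2 n$ bound for \Hm{} on paths \cite[Theorem~III.6]{rmcs} exactly as stated there. One weight per node replaces the original hierarchy of local minima and its two coupled recurrences. (Section~\ref{sec:hm} and the Appendix)
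\end{itemize}
Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:concl} lists open questions.

\section{Related Work}
\label{sec:related}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Analysis & Randomness & Rounds or steps\\ \hline
Random mate~\cite{reif} & new in each phase & $O(\log|V|)$\\
Contraction~\cite{lacki,bogeholz} & new in each phase & $O(\log|V|)$\\
Liu and Tarjan~\cite{liutarjan} & none & $O(\log|V|)$\\ \hline
\textbf{This paper} & one ordering & $6\log_2|V|+2$\\ \hline
\end{tabular}
\caption{Logarithmic bounds with linear work per step. The first three rows concern algorithms other than \Hcm.}
\label{tab:related}
\end{table}

\subsection{Parallel Random Access Machine (PRAM)}
Shiloach and Vishkin~\cite{sv} obtained logarithmic time by hooking trees together and shortcutting them. Reif~\cite{reif} merges clusters using new coin flips in each phase. Liu and Tarjan~\cite{liutarjan} analyze simple deterministic minimum-label algorithms. In the Appendix we borrow their device of measuring a pointer by the difference in rank between its ends, which they trace to the analysis of path halving. We combine it with the midpoint layout of Gilbert and Moore~\cite{gm}.

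\subsection{Map-reduce Model}
The closest work is that of {\L}\k{a}cki, Mirrokni and W{\l}odarczyk~\cite{lacki} and of B\"ogeholz, Brand and Todor~\cite{bogeholz}. Both give short proofs that contracting toward minimum labels removes a quarter of the nodes in expectation. Both redraw the ordering in every phase, so neither covers the theorem considered here (Table~\ref{tab:related}). Apart from the argument in~\cite{rmcs}, we know of no earlier proof of that theorem.

Our way of conditioning is backwards analysis~\cite{seidel}, as used for instance in Cohen's least-element lists~\cite{cohen}. Halving of an expected rank also appears in~\cite{lacki}, where it bounds the length of a pointer chain within one phase. We apply these ideas across phases, to the labels of a fixed edge.

For \Hm{}, Andoni et al.~\cite{andoni} refuted the conjecture of~\cite{rmcs} that the number of rounds is logarithmic in the diameter. Burkhardt~\cite{burkhardt} studies a related propagation algorithm on paths.

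\section{Connected Components on Map-Reduce}
\label{sec:algos}

We use the model of~\cite{rmcs}. Each node $v$ has a mapper, which knows the neighbors $\nbrs(v)$, and a reducer. The communication of a round is the number of node identifiers in the emitted values, and a reducer can tell the different kinds of message apart. Nodes are compared in one ordering, fixed before the first round. As in~\cite{rmcs}, we count rounds until the final clusters are in place. We write $N[U]$ for a set $U$ together with all its neighbors.

\subsection{\Hm{} Algorithm}
\label{sec:hm}

Node $v$ holds a set $C_v$, initially $\{v\}\cup\nbrs(v)$. In each round, $v$ sends $C_v$ to $\min C_v$ and sends $\min C_v$ to every member of $C_v$. Each node then replaces its set by the union of what it received. A component is complete when its smallest node $z$ holds the whole component and every other node in it holds $\{z\}$.

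\begin{theorem}[\Hm{} Rounds]
\label{thm:path}
On a path with $n\ge2$ nodes in any ordering, \Hm{} is complete after at most $4\log_2 n$ rounds.
\end{theorem}

The proof is in the Appendix. Nothing in the rest of this section depends on it.

\subsection{\Hcm{} Algorithm}
\label{sec:hgm}

Node $v$ holds a \emph{label} $p(v)$, initially $v$, and the \emph{cluster} $A(v)=\{u:p(u)=v\}$, which may be empty. In~\cite{rmcs} these are $v_{\min}$ and $C_{\ge v}$. The following phase is repeated until no label changes.

\begin{enumerate}
\item Each $v$ sends $p(v)$ and $A(v)$ to itself, and $p(v)$ to its neighbors. Let $a(v)$ be the smallest label in $N[\{v\}]$.
\item Each $v$ sends $A(v)$ to itself, and $a(v)$ to its neighbors \emph{and to $p(v)$}. If $A(m)\neq\emptyset$, let $q(m)$ be the smallest $a$-value that $m$ receives.
\item Each $m$ with $A(m)\ne\emptyset$ sends $A(m)$ to $q(m)$ and sends $q(m)$ to the members of $A(m)$. Every node adopts the label it receives, and its cluster becomes the union of the clusters it receives.
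\end{enumerate}

Apart from bookkeeping, the italicized message is the only departure from the printed rules of~\cite{rmcs}.

\begin{example}
\label{ex:six}
Take the path whose nodes are $1,3,4,5,6,2$ from left to right. After one phase, $A(1)=\{1,3,4\}$ and $A(2)=\{2,5,6\}$. In the next phase $a(5)=1$. Node $5$ reports this to its label $2$, and the clusters merge.

Without that message, node $2$ hears only $a(6)=2$. Nodes $5$ and $6$ learn of $1$, but their clusters are empty, so they pass nothing on in round 3. The state after the first phase then repeats forever.
\end{example}

Let $p_k$ and $A_k$ denote the state after $k$ phases. For every $v\in A_k(m)$, the three rounds give
\begin{equation}
\label{eq:phase}
p_{k+1}(v)=\min_{w\in X}p_k(w),\qquad X=N[A_k(m)\cup\nbrs(m)].
\end{equation}
So a label never leaves its component, and we have two further facts.
\begin{itemize}
\item[(a)] Nodes that share a label share one in all later phases.
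\item[(b)] $p_{k+1}(v)\le p_k(w)$ if $w$ is $v$ or a neighbor of $v$.
\end{itemize}

Fix a component with $n\ge2$ nodes. The first lemma says that the order of its smallest nodes does not affect the larger labels.

\begin{lemma}
\label{lem:witness}
Let $S$ be a set of nodes of the component, and fix an ordering of the remaining ones. Consider all orderings that begin with $S$, arranged arbitrarily, and continue with the fixed ordering. For each $k$ and $v$, one of the following holds.
\begin{itemize}
\item[(i)] $p_k(v)$ is the same node, outside $S$, in all these orderings.
\item[(ii)] There is a single $y\in S$ with $p_k(v)\le y$ in all these orderings. In particular $p_k(v)\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$, starting from $p_0(v)=v$. Type (ii) persists by (b). Let $v$ have type (i) at time $k$, with label $m$. The cluster $A_k(m)$ consists of the type (i) nodes with label $m$, so the set $X$ in~\eqref{eq:phase} is the same in all the orderings. If some $w\in X$ has type (ii), then $v$ inherits its $y$. Otherwise the minimum in~\eqref{eq:phase} is over fixed nodes in a fixed order, and $v$ keeps type (i).
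\end{proof}

Call an edge \emph{cut} if its ends have different labels.

\begin{lemma}
\label{lem:halve}
Under a uniformly random ordering, a given edge of the component is cut after $k$ phases with probability at most $(n+1)/(3\cdot2^k)$.
\end{lemma}

\begin{proof}
Rank the nodes of the component from $1$ to $n$. If the edge is cut after $k$ phases, let $Z_k$ be the rank of the smaller of its two labels. Otherwise let $Z_k=0$. By (a), $Z_k=0$ implies $Z_{k+1}=0$. If $Z_k>0$, then by (b) both new labels have rank at most $Z_k$. Either they are equal or one of them has smaller rank, so
\begin{equation}
\label{eq:drop}
Z_{k+1}<Z_k .
\end{equation}

Fix $x\ge1$. Condition on the set $S$ of the $x-1$ smallest nodes and on the ordering of the rest. By Lemma~\ref{lem:witness}, this decides whether $Z_k=x$. Suppose that $Z_k=x$. If both ends of the edge have type (i) at time $k+1$, their labels have rank at least $x$, so $Z_{k+1}=0$ by~\eqref{eq:drop}. Otherwise $Z_{k+1}$ is at most the rank of a fixed $y\in S$. That rank is uniform on $\{1,\dots,x-1\}$ and has mean $x/2$.

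Hence $\E Z_{k+1}\le\frac12\E Z_k$. The smaller of two distinct random ranks has mean $\E Z_0=(n+1)/3$, and $\Pr[Z_k\ge1]\le\E Z_k$.
\end{proof}

\begin{theorem}[Complexity]
\label{thm:main}
For every ordering, \Hcm{} computes the connected components of $G$ with at most $2(|V|+|E|)$ communication per round. Under a uniformly random ordering, a component with $n$ nodes is complete within $3\log_{4/3}n$ rounds in expectation, and also with probability at least $1-n^{-0.4}$. The same bounds, with $|V|$ in place of $n$, hold for completing all components.
\end{theorem}

\begin{proof}
\emph{Communication.} The clusters partition $V$. So the three rounds send $2|V|+2|E|$, $2|V|+2|E|$ and $2|V|$ identifiers.

\emph{Correctness.} While an edge is cut, its larger label changes by (b), so the algorithm continues. By~\eqref{eq:drop}, eventually no edge is cut. Each component then has a single label, which lies in that component, and nothing changes further.

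\emph{Rounds.} Let $T$ be the number of phases until the component has a single label. We may assume $n\ge2$. Lemma~\ref{lem:halve}, summed over the $n-1$ edges of a spanning tree, gives
\begin{equation}
\label{eq:tail}
\Pr[T>k]\le b\,2^{-k},\qquad b=(n^2-1)/3\ge1 .
\end{equation}
Write $b=2^{j+f}$ with $j$ an integer and $0\le f<1$. Since $2^f\le1+f$,
\[
\E T\le\sum_{k\ge0}\min(1,b\,2^{-k})=j+1+2^f\le\log_2(4b).
\]
Thus $3\E T\le6\log_2n+2$. Also $4b\le n^{2.4}$, directly for $n=2$ and from $n^{0.4}\ge4/3$ for $n\ge3$. So $\E T\le2.4\log_2n\le\log_{4/3}n$. Taking $k=\lfloor\log_{4/3}n\rfloor$ in~\eqref{eq:tail} gives $\Pr[T>\log_{4/3}n]\le n^{-0.4}$.

For the whole graph, add~\eqref{eq:tail} over the components. Their values of $b$ sum to at most $(|V|^2-1)/3$, and the same calculation applies.
\end{proof}

\subsection{Limits of the Merging Rule}
\label{sec:limits}

This subsection concerns only how the theorem should be read. The argument in~\cite{rmcs} uses just the \emph{plain rule}, in which each cluster takes the smallest label among itself and the adjacent clusters. This is~\eqref{eq:phase} with $X=N[A_k(m)]$, and our proof covers it without change. On a path, the plain rule replaces the sequence of cluster labels by its minima over windows of three (two at the ends), with repeats removed. The result is a subsequence of the old sequence.

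\smallskip
\noindent\textbf{The parameter $n$.} A sorted path loses one label per phase. A randomly ordered union of sufficiently many $n$-node paths contains a sorted one with probability close to $1$. So the plain rule has no $O(\log n)$ bound for the whole graph in terms of the largest component alone.

\smallskip
\noindent\textbf{The base.} Call a label an ancestor of another if it is the smallest in the stretch between them, ends included. A label with two proper descendants is the minimum of some window of three, so it survives the phase. Ancestry is preserved among survivors. Hence the longest ancestor chain loses at most two labels per phase.

For a random ordering, the ancestor tree is distributed as a random binary search tree. By Devroye's theorem~\cite{devroye}, its height divided by $\ln n$ tends in probability to $4.311\ldots$. So for large $n$ the plain rule needs more than $3\cdot2.15\ln n>4.4\log_2n$ rounds, with probability tending to $1$.

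\section{Conclusions and Future Work}
\label{sec:concl}

One random ordering suffices for \Hcm{} because a cut edge must find a smaller label in every phase, and each such label halves its rank in expectation. Our proof makes no use of the messages that round 2 sends to neighbors. We have not determined whether they allow base $2$, or a whole-graph bound in terms of the largest component. It would also be interesting to extend Theorem~\ref{thm:path} from paths to all graphs. Lemma~\ref{lem:double} below already holds in that generality.

\appendices
\section{Proof of Theorem~\ref{thm:path}}

We must show that \Hm{} completes an $n$-node path within $4\log_2n$ rounds. We weight each node by how long it waits before it sees a smaller node. The time spent on a stretch of the path is then logarithmic in its weight, and the weight is polynomial in its length.

Write $u\sim_kv$ if $u\in C_v$ after $k$ rounds, and let $m_k(v)=\min C_v$ at that time. Each pair $u\sim_kv$ produces $u\sim_{k+1}m_k(v)$ and its mirror image, and all new pairs arise in this way. So $\sim_k$ is symmetric, and $u\sim_kv$ implies $m_{k+1}(u)\le m_k(v)$. By induction,
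\begin{equation}
\label{eq:jump}
m_{k+1}(v)\le m_k(m_k(v))\le m_k(v)\le v .
\end{equation}

Put $\pi_0(u)=u$ and $\pi_{k+1}(u)=m_k(\pi_k(u))$. After $k$ rounds, the set held by $\pi_k(u)$ contains the initial set of $u$, namely $u$ and its neighbors. Hence $m_k(u)\le\pi_k(u)\le u$, and for adjacent nodes $u,u'$,
\begin{equation}
\label{eq:hook}
m_{k+1}(\pi_k(u))\le m_k(u')\le\pi_k(u').
\end{equation}

Let $r(y)$ be the first $k$ with $m_k(y)<y$, or $\infty$ if there is none. Define
\[
w(y)=2^{r(y)+1}-1,\qquad W(K)=\sum_{y\in K}w(y).
\]

\begin{lemma}
\label{lem:double}
Let $K$ be a component of the graph left after deleting all nodes $\le t$. If $2^k>W(K)$, then $\pi_k(u)\le t$ for every $u\in K$.
\end{lemma}

\begin{proof}
First, any two nodes greater than $t$ that are related by $\sim_j$ lie in the same remaining component. This follows by induction, since a new pair $(v',m_j(v))$ of such nodes comes from $v'\sim_jv\sim_jm_j(v)$ with $v\ge m_j(v)>t$. So for $v\in K$, either $m_j(v)\in K$ or $m_j(v)\le t$.

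Fix $u\in K$. Add a dummy node $u^*$, larger than all others, with $m_j(u^*)=\pi_j(u)$. It satisfies~\eqref{eq:jump} and has $r(u^*)=0$. Lay out $K\cup\{u^*\}$ in increasing order as consecutive segments of lengths $w(v)$, and let $\phi(v)$ be the midpoint of the segment of $v$. For $x<v$,
\begin{equation}
\label{eq:apart}
\phi(v)-\phi(x)\ge\frac{w(v)+w(x)}2\ge\max\bigl(2^{r(v)},2^{r(x)}\bigr).
\end{equation}

We show by induction on $j$ that, for $v\in K\cup\{u^*\}$,
\[
t<m_j(v)<v\quad\Longrightarrow\quad\phi(v)-\phi(m_j(v))\ge2^j .
\]
If $j=r(v)$, this follows from~\eqref{eq:apart}. Otherwise $j>r(v)$, and $x=m_{j-1}(v)$ satisfies $t<m_j(v)\le m_{j-1}(x)\le x<v$. If $r(x)\ge j$, apply~\eqref{eq:apart} to $x$ and $v$. If $r(x)<j$, the induction hypothesis applies to both $v$ and $x$, and the two distances add up to at least $2^j$.

So if $\pi_k(u)>t$, then $2^k\le\phi(u^*)-\phi(\pi_k(u))\le W(K)$, contrary to the hypothesis.
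\end{proof}

A \emph{gap} is a stretch $K$ of the path, possibly empty, that is flanked by two nodes smaller than every node of $K$.

\begin{lemma}
\label{lem:flank}
If $y$ is the larger of the two nodes flanking a gap $K$, then $w(y)\le8W(K)+1$.
\end{lemma}

\begin{proof}
If $K$ is empty, then $y$ has a smaller neighbor and $w(y)=1$. Otherwise we may assume that $W(K)$ is finite. Take the least $k$ with $2^k>W(K)$, so that $2^k\le2W(K)$. By Lemma~\ref{lem:double} with $t=y$, we have $\pi_k\le y$ throughout $K$. At the other flanking node, $\pi_k<y$.

If $\pi_k(y)<y$, then $m_k(y)<y$. If not, walking from $y$ across $K$ we meet adjacent nodes $u,u'$ with $\pi_k(u)=y>\pi_k(u')$. Then $m_{k+1}(y)<y$ by~\eqref{eq:hook}. In both cases $r(y)\le k+1$, so $w(y)<2^{k+2}\le8W(K)$.
\end{proof}

Let $c=\log_210<3.5$.

\begin{lemma}
\label{lem:gap}
Every gap $K$ satisfies $9W(K)+1\le(|K|+1)^c$.
\end{lemma}

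\begin{proof}
We use induction on $|K|$, the empty case being clear. The minimum $y$ of $K$ splits it into gaps $K_1$ and $K_2$, and $y$ is the larger flanking node of both. Let $a=|K_1|+1$ and $b=|K_2|+1$, with $a\le b$. Lemma~\ref{lem:flank} for $K_1$ gives
\begin{align*}
9W(K)+1&\le9\bigl(9W(K_1)+1\bigr)+\bigl(9W(K_2)+1\bigr)\\
&\le9a^c+b^c\le(a+b)^c .
\end{align*}
The last step holds because $(a+b)^c-b^c$ increases with $b$ and equals $9a^c$ at $b=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $K$ be a stretch that reaches one end of the path and is flanked on the other side by a node smaller than all of $K$. We show by induction that $W(K)\le|K|^c$, which is clear if $K$ is empty. The minimum $y$ of $K$ splits it into a gap $K_1$, whose larger flanking node is $y$, and a shorter stretch $K_2$ of the same kind as $K$. By Lemmas~\ref{lem:flank} and~\ref{lem:gap},
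\begin{align*}
W(K)&\le9W(K_1)+1+W(K_2)\\
&\le(|K_1|+1)^c+|K_2|^c\le|K|^c .
\end{align*}

Let $z$ be the smallest node of the path and let $s=n-1$. The stretches on the two sides of $z$ each have weight at most $s^c$. Take the least $k$ with $2^k>s^c$. Lemma~\ref{lem:double} with $t=z$ gives $\pi_k(v)=z$, and hence $m_k(v)=z$, for every $v$. In round $k+1$ every set is sent to $z$ and every other node receives only $z$, so the component is complete. Finally,
\[
2^{k+1}\le4s^c\le4s^{3.5}\le s^4+4s^3\le n^4 ,
\]
that is, $k+1\le4\log_2n$.
\end{proof}

\end{document}
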